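\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Fh}{\mathscr F_{\mathfrak h}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\Str}{\mathrm{Str}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple strong Harish-Chandra modules]{A short proof of the classification of simple strong Harish-Chandra modules over $W_{m,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

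\begin{abstract}
We give a short, self-contained proof of the theorem of Cai, L\"u and Xue that every simple strong Harish-Chandra module over the Lie superalgebra $W_{m,n}$ of vector fields on $\C^{m|n}$ is the unique simple submodule of a tensor module. The tensor module is constructed directly from the given module. The proof uses neither parabolic induction nor any classification of bounded modules, even in rank one.
\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

The symbols $\Z$, $\Z_+$, $\N$ and $\C$ stand for the integers, the non-negative integers, the positive integers and the complex numbers. The ground field is $\C$. Modules and submodules over superalgebras are $\Z_2$-graded, and $\Pi$ is the parity change. We fix $m,n\in\Z_+$, not both zero.

Let $A$ be the polynomial superalgebra in even variables $t_1,\dots,t_m$ and odd variables $t_{m+1},\dots,t_{m+n}$. Its superderivations form the Lie superalgebra $W=W_{m,n}$, and its differential operators form the Weyl superalgebra $\K=\K_{m,n}$. A $W$-module is a \emph{strong Harish-Chandra module} if it is a sum of finite-dimensional weight spaces for the Cartan subalgebra of $W_{m,0}$.

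The simple modules of this kind were determined in several stages. O.~Mathieu \cite{Ma} treated $W_{1,0}$. Those with bounded multiplicities were classified in \cite{CG} for $W_{2,0}$, in \cite{XL} for $W_{m,0}$ and in \cite{LX} for $W_{m,n}$. The last two papers rest on Mathieu's theorem and on the $A$-covers and differentiators of Y.~Billig and V.~Futorny \cite{BF}. D.~Grantcharov and V.~Serganova \cite{GS} removed the boundedness assumption for $W_{m,0}$ by means of the parabolic induction theorem of \cite{PS}. The general case is due to Y.~Cai, R.~L\"u and Y.~Xue \cite{CLX}. They extend parabolic induction to $W$, classify the simple bounded modules over the Levi subalgebras, and match these with the tops of tensor modules, whose submodules are known from \cite{XW}.

In this paper we prove the main theorem of \cite{CLX} without using any of these results. Given a nontrivial simple strong Harish-Chandra module $V$, we embed it in a simple quotient $T$ of $A\otimes V$, on which both $A$ and $W$ act. A grading argument shows that $T$ is a tensor module as soon as each product $t_i\cdot\partial_i$ has an eigenvector in $T$. This can be checked one variable at a time. It is easy if $\partial_i$ is locally nilpotent on $V$ or on its dual. Otherwise $\partial_i$ is bijective, and we need the vanishing of high differentiators of $W_{1,0}$. In \cite{XL} this vanishing is deduced from Mathieu's classification. Here it follows from a hypergeometric equation and Liouville's theorem. Apart from the definition of tensor modules, only textbook facts are quoted.

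Several ingredients are borrowed. Sorting root vectors into injective and locally nilpotent ones is standard; see \cite{PS}. Our quotient of $A\otimes V$ is a dual form of the $A$-cover of \cite{BF}, and commutators are used to produce new differentiators in \cite{XL,CLX}. For the use of $\partial_i^{-1}$, compare \cite{LZ}. The operators and the grading argument in Theorem \ref{embed} come from \cite[Section 3]{XL}; see also \cite{BIN,LX}. The results of Section \ref{sec-sub} on submodules, and the use of quadratic elements to obtain them, go back to \cite{LLZ,XW}; we include short proofs. To our knowledge, the proof of Proposition \ref{rankone} and the direct treatment of unbounded modules in Section \ref{sec-embed} are new.

Section \ref{sec-pre} fixes the notation. Section \ref{sec-one} treats differentiators in one variable. Section \ref{sec-embed} embeds $V$ in a tensor module, and Section \ref{sec-sub} describes the submodules of that module. The main theorem is stated and proved in Section \ref{sec-main}.

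\section{Preliminaries}\label{sec-pre}

Brackets are supercommutators, and commutation and tensor products are understood in the super sense. The indices $a,b,c,e$ run from $1$ to $m+n$, and $|a|$ is the parity of $t_a$.

\subsection{Basic definitions}
Let $\partial_a$ be the left derivative with respect to $t_a$. The right derivative of $g\in A$ is $g_a=(-1)^{|a|(|g|+1)}\partial_a(g)$. Let $s_1,\dots,s_{m+n}$ be a second copy of the variables, and put $u_a=s_a-t_a$. In $\C[t,s]=\C[t,u]$ we have Taylor's formula
\begin{equation}\label{taylor}
g(s)=g(t)+\sum_a g_a(t)u_a+(\text{terms of degree at least $2$ in }u).
\end{equation}

Put $d_a=t_a\partial_a\in W$ and $d=\sum_ad_a$. Let $\h$ be the span of $d_1,\dots,d_m$, with dual basis $\epsilon_1,\dots,\epsilon_m$. The product $t_a\cdot\partial_a\in\K$ is denoted by $\theta_a$. Write $\gl=\gl_{m,n}$, with matrix units $E_{ab}$, and put $E=\sum_aE_{aa}$.

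A \emph{weight module} over $\K$ (resp.\ $\gl$) is one on which all $\theta_a$ (resp.\ all $E_{aa}$) are diagonalizable. Weight spaces $X_\mu$ and supports $\Supp(X)$ always refer to $\h$, where $d_i$ is identified with $\theta_i$ or $E_{ii}$ as appropriate. The categories $\Fh(W)$ and $\Fh(\gl)$ consist of the modules that are sums of finite-dimensional weight spaces.

We write $L_x$ for the action of $x\in W$ on a module. An \emph{$AW$-module} is a module over both $W$ and the associative algebra $A$ such that $[L_x,f]=x(f)$ for $f\in A$. It is a $\K$-module, with $\partial_a$ acting as $L_{\partial_a}$. In general $\theta_a$ and $L_{d_a}$ are different operators.

\subsection{Modules over $\K_{m,n}$}

\begin{lemma}\label{weyl}
\begin{enumerate}
\item Up to parity, the simple weight $\K$-modules are the products $P_1\otimes\dots\otimes P_{m+n}$, where $P_a=\C[t_a]$ for odd $t_a$, while for even $t_a$ the factor $P_a$ is $\C[t_a]$, $\C[t_a^{\pm1}]/\C[t_a]$ or $t_a^\nu\C[t_a^{\pm1}]$ with $\nu\notin\Z$.
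\item A simple $\K\otimes U(\gl)$-module $T$ that is a weight module over $\K$ has the form $P\otimes M$, with $P$ as in {\rm(1)} and $M$ a simple $\gl$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
This is well known. The listed modules are simple. In one variable, $\K/\K(\theta-\nu)$ has length at most two, with composition factors in the list. A homogeneous joint eigenvector of the $\theta_a$ generates a quotient of a tensor product of such modules. So every nonzero weight module contains a listed module $P$, which gives (1).

The joint eigenspaces of $P$ are one-dimensional, so all its endomorphisms are scalars. In (2), $T=U(\gl)P$ is a sum of copies of $P$ and $\Pi(P)$, and we take for $M$ the multiplicity space.
\end{proof}

\subsection{Tensor modules and the differential}
For a $\K$-module $P$ and a $\gl$-module $M$, the \emph{tensor module} $F(P,M)$ of \cite{Sh,LLZ,LX} is the $AW$-module $P\otimes M$ on which $A$ acts through $P$ and
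\begin{equation}\label{tensor}
L_{g\partial_b}=g\cdot\partial_b+\sum_ag_aE_{ab}.
\end{equation}

Let $\K'\cong\K_{n,m}$ be the Weyl superalgebra in variables $\eta_a$ of parity $|a|+1$, with derivatives $\iota_a=\partial/\partial\eta_a$. The map $E_{ab}\mapsto\eta_a\iota_b$ makes every $\K'$-module a $\gl$-module. Let $P'$ be a simple weight $\K'$-module, and let $P'[\gamma]$ be its $\gamma$-eigenspace for $E$. The nonzero $\gl$-modules $P'[\gamma]$ are called \emph{fundamental}. They have finite support, because $\eta_1,\dots,\eta_m$ are odd. If $P'[\gamma]\ne0$, it generates $P'$, and therefore
\begin{equation}\label{updown}
P'[\gamma+1]=\sum_a\eta_aP'[\gamma],\qquad P'[\gamma-1]=\sum_a\iota_aP'[\gamma].
\end{equation}

The odd operator $\diff=\sum_a(-1)^{|a|}\partial_a\eta_a$ on $F(P,P')$ satisfies
\begin{equation}\label{diff}
\diff^2=0,\qquad[\diff,t_a]=(-1)^{|a|}\eta_a,\qquad[\diff,\iota_a]=\partial_a.
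\end{equation}
For $x=g\partial_b$ put $\iota_x=(-1)^{|g|}g\iota_b$. Then \eqref{tensor} and \eqref{diff} give Cartan's formulas
\begin{equation}\label{cartan}
L_x=[\diff,\iota_x],\qquad L_{t_ax}=t_aL_x+\eta_a\iota_x.
\end{equation}
In particular, $\diff$ commutes with $W$.

Let $\Str$ be the one-dimensional $\gl$-module given by the supertrace. If $P'[\gamma]$ is isomorphic to $\Str$ or $\Pi(\Str)$, then by Lemma \ref{weyl}(1) it is spanned by $\eta_1\cdots\eta_m\eta_{m+1}^{-1}\cdots\eta_{m+n}^{-1}$, which is killed by every $\eta_a$. Thus
\begin{equation}\label{str}
\diff(F(P,P'[\gamma]))\neq0\quad\Longrightarrow\quad P'[\gamma]\not\cong\Str,\ \Pi(\Str).
\end{equation}

\subsection{Regular singular points}
Put $\Omega=\C\setminus[1,\infty)$. We use the following classical fact.

\begin{lemma}[{see \cite[Chapter 4]{CL}}]\label{fuchs}
For $k=1,2$, let $B_k(z)$ be a rational matrix function that has poles of order at most $k$ at $0$ and $1$, has no other poles, and is $O(z^{-k})$ at infinity. Then every formal power series solution of $R''+B_1R'+B_2R=0$ converges near $0$ and extends holomorphically to $\Omega$. For some $K$, it is $O(|1-z|^{-K})$ as $z\to1$ and $O(|z|^K)$ as $z\to\infty$ in $\Omega$.
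\end{lemma}

Indeed, the hypotheses say that $0,1,\infty$ are at worst singularities of the first kind. At such points formal solutions converge and all solutions have moderate growth in sectors.

\section{Differentiators for $W_{1,0}$}\label{sec-one}

In this section $W_{1,0}=\C[t]\partial$ and $\ell_k=t^k\partial$, so that $[\ell_j,\ell_k]=(k-j)\ell_{j+k-1}$. Define a linear map $\omega:\C[p,q]\to U(W_{1,0})$ by $\omega(p^jq^k)=\ell_j\ell_k$. The differentiators of order $N$ are the images of the multiples of $(p-q)^N$.

\begin{proposition}\label{rankone}
Let $S=\bigoplus_{j\in\Z}S_{\nu+j}$ be a $W_{1,0}$-module with finite-dimensional weight spaces on which $\partial$ is bijective. Then there is $N$ such that $\omega(F)S=0$ for every $F$ divisible by $(p-q)^N$.
\end{proposition}

\begin{proof}
The formal series $\ell(z)=\sum_k\ell_kz^k/k!=e^{zt}\partial$ satisfies
\begin{gather}
\ell(z)\partial=(\partial-z)\ell(z),\label{r1}\\
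[\ell_2,\ell(z)]=z\ell''(z)-2\ell'(z),\label{r2}\\
[\ell(z),\ell(-z)]=-2z\partial.\label{r3}
\end{gather}
Define $\phi:S\to S_\nu$ by $\phi(w)=\partial^jw$ for $w\in S_{\nu+j}$, so that $\phi\partial=\phi$. Put
\[
R(z)=\phi\,\ell(z)|_{S_\nu}=\sum_kR_k\frac{z^k}{k!}\in\End(S_\nu)[[z]].
\]
Here $R_0=1$ and $R_1=\nu$. By \eqref{r1} we have $\phi\,\ell(z)\partial=(1-z)\phi\,\ell(z)$, and hence
\begin{equation}\label{shift}
\phi\,\ell(z)w=(1-z)^{-j}R(z)\phi(w),\qquad w\in S_{\nu+j}.
\end{equation}

The coefficient of $z^2$ in \eqref{shift} gives $\phi\,\ell_2w=(R_2+2\nu j+j(j+1))\phi(w)$. Since $\ell_kS_\nu\subset S_{\nu+k-1}$, we obtain on $S_\nu$
\[
\phi\,\ell_2\ell(z)=z^2R''+2\nu zR'+(R_2-2\nu)R,\qquad
\phi\,\ell(z)\ell_2=(1-z)^{-1}RR_2.
\]
So \eqref{r2} becomes
\[
z(1-z)R''-2(1+\nu z)R'=(R_2-2\nu)R-(1-z)^{-1}RR_2.
\]
Lemma \ref{fuchs} applies to this linear equation for the entries of $R$.

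Now put $G(z)=\phi\,\ell(z)\ell(-z)|_{S_\nu}$. By \eqref{shift},
\[
G(z)=\sum_k\frac{(-z)^k}{k!}(1-z)^{1-k}R(z)R_k=(1-z)\,R(z)\,R\Big(1-\frac1{1-z}\Big).
\]
The map $z\mapsto1-(1-z)^{-1}$ preserves $\Omega$. Hence $G$ is holomorphic on $\Omega$, and it has polynomial growth on the half-plane $\operatorname{Re}z\le0$. On the other hand, \eqref{r3} gives
\[
G(z)=G(-z)-2z.
\]
This extends $G$ to $\Omega\cup(-\Omega)=\C$, with polynomial growth on both half-planes. By Liouville's theorem, $G$ is a polynomial.

Choose $N\ge3$ greater than its degree. We have $\ell(z)\ell(-z)=\sum_k\omega((p-q)^k)z^k/k!$, and $\phi$ is injective on each weight space. So $\omega((p-q)^k)$ kills $S_\nu$ for all $k\ge N$. It commutes with $\partial$ by \eqref{r1}, so it kills $S$. Finally, the elements $\omega_{k,j}=\omega((p-q)^kq^j)$ satisfy
\[
[\ell_2,\omega_{k,j}]=(k-2)\omega_{k+1,j}+(2k+j-4)\omega_{k,j+1}.
\]
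By induction on $j$, all $\omega_{k,j}$ with $k\ge N$ kill $S$.
\end{proof}

\section{Embedding into tensor modules}\label{sec-embed}

Throughout this section, $V\in\Fh(W)$ is simple and $WV\ne0$. The restricted dual $V^\vee=\bigoplus_\mu V_\mu^*$ has the same properties.

For $i\le m$, $\ad\partial_i$ is locally nilpotent on $W$. So $\partial_i$ is either injective or locally nilpotent on any simple module. Let $I^+$ (resp.\ $I^-$) be the set of $i\le m$ such that $\partial_i$ is locally nilpotent on $V$ (resp.\ on $V^\vee$), and let $I^0$ be the set of the remaining $i\le m$. On $V$, the operator $\partial_i$ is injective for $i\notin I^+$ and surjective for $i\notin I^-$.

Put $h_\pm=\sum_{i\in I^\pm}d_i$, and let $W=\bigoplus_{k\ge-1}W^k$ be the eigenspace decomposition for $\ad h_+$. Each \emph{string} $S_i(\mu)=\bigoplus_{k\in\Z}V_{\mu+k\epsilon_i}$ is a module over $\C[t_i]\partial_i\cong W_{1,0}$.

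\begin{lemma}\label{support}
\begin{enumerate}
\item $I^+\cap I^-=\varnothing$.
\item There is $\lambda\in\Supp(V)$ such that the eigenvalues of $h_+$ on $V$ lie in $\lambda(h_+)+\Z_+$, and $h_+$ acts as $\lambda(h_+)$ on every vector killed by $W^{-1}$.
\item The eigenvalues of $h_-$ on $V$ lie in $\gamma-\Z_+$ for some $\gamma\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i\in I^+$. We claim that the weights of each $S_i(\mu)$ are bounded below. Otherwise, for arbitrarily large $k$ there is $0\ne v\in V_{\mu-k\epsilon_i}$ with $\partial_iv=0$. With $x=t_i^2\partial_i$ and $\nu=\mu(d_i)$, we have
\[
\partial_ix^jv=j(2\nu-2k+j-1)x^{j-1}v.
\]
For large $k$ these coefficients are nonzero for $1\le j\le k$. Then $x^kv\in V_\mu$ is an eigenvector of $L_xL_{\partial_i}$ with eigenvalue $k(2\nu-k-1)$. This gives infinitely many eigenvalues on $V_\mu$, which is impossible.

If also $i\in I^-$, the claim for $V^\vee$ shows that every $S_i(\mu)$ is finite-dimensional. The infinite-dimensional simple Lie algebra $\C[t_i]\partial_i$ then kills $V$. So does $W=[\partial_i,W]$, a contradiction.

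(2) By (1), the $\partial_i$ with $i\in I^+$ are surjective and locally nilpotent. Fix $\mu\in\Supp(V)$. Then $V_{\mu-\beta}=\partial^\beta V_\mu$ is zero for all but finitely many $\beta\in\sum_{i\in I^+}\Z_+\epsilon_i$. So there is $\lambda\in\Supp(V)$ with $V_{\lambda-\epsilon_i}=0$ for all $i\in I^+$.

A weight of $W^{-1}$ has the form $\beta-\epsilon_i$ with $i\in I^+$ and $\beta\in\sum_{j\notin I^+}\Z_+\epsilon_j$, and $\partial^\beta$ embeds $V_{\lambda+\beta-\epsilon_i}$ in $V_{\lambda-\epsilon_i}=0$. Hence $W^{-1}V_\lambda=0$. By the PBW theorem, any nonzero homogeneous weight vector killed by $W^{-1}$ generates $V$ under $\bigoplus_{k\ge0}W^k$. So its $h_+$-eigenvalue is the lowest one. This proves both assertions.

(3) Apply (2) to $V^\vee$.
\end{proof}

We fix $\lambda$ as in (2). The space $A\otimes V$ is an $AW$-module, with $A$ acting on the first factor and $W$ on both. Define a pairing $W\otimes(A\otimes V)\to V$ by
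\[
\langle y,f\otimes v\rangle=(-1)^{|y||f|}L_{fy}v.
\]
It is a homomorphism of $W$-modules, and $\langle y,f\zeta\rangle=(-1)^{|y||f|}\langle fy,\zeta\rangle$. Therefore
\[
Z=\{\zeta\in A\otimes V\mid\langle W,\zeta\rangle=0\}
\]
is an $AW$-submodule. It is proper because $WV\ne0$.

\begin{lemma}\label{relation}
Let $i\in I^0$ and $S=S_i(\lambda)$. There is $N\in\N$ such that
\[
\zeta_v:=\sum_{k=0}^N(-1)^k\binom Nk\,t_i^{N-k}\otimes L_{t_i^k\partial_i}v\in Z\qquad\text{for all }v\in S.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a weight of $W^0$ with $S_i(\lambda+\alpha)\ne0$. Its coordinates are integers $\ge-1$, we have $\alpha(h_+)=0$, and $\alpha(h_-)$ is bounded above by Lemma \ref{support}(3). So its coordinates in $I^+\cup I^-$ take only finitely many values. For $j\in I^0\setminus\{i\}$, the operator $\partial_j$ is an isomorphism $S_i(\mu)\to S_i(\mu-\epsilon_j)$ of $\C[t_i]\partial_i$-modules. Thus the strings $S_i(\lambda+\alpha)$ fall into finitely many isomorphism classes. Choose $N_0$ such that Proposition \ref{rankone} holds with exponent $N_0$ for all of them, including $S$. Put $N=N_0+2$.

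We first show that $\langle W^0,\zeta_v\rangle=0$. The space $W^0$ is spanned by the fields $t_i^ly$, where $y\in W^0$ is a monomial not involving $t_i$ times some $\partial_b$. Put $\kappa=\delta_{ib}$. For $f,g,h\in\C[t_i]$,
\begin{equation}\label{comm}
[L_{f\partial_i}L_{g\partial_i},L_{hy}]=L_{f\partial_i}L_{(gh'-\kappa g'h)y}+L_{(fh'-\kappa f'h)y}L_{g\partial_i}.
\end{equation}
Extend this identity linearly in $H=f(p)g(q)h(r)\in\C[p,q,r]$. The two terms on the right depend only on $(\partial_r-\kappa\partial_q)H|_{r=q}$ and on $(\partial_r-\kappa\partial_p)H|_{r=p}$, respectively. For
\[
H=(p-q)^{N_0}(r-q)^2(r-p)r^l,
\]
these two polynomials are $0$ and $(1+\kappa)(p-q)^Np^l$. So the right side of \eqref{comm} sends $v$ to $(1+\kappa)\langle t_i^ly,\zeta_v\rangle$. The left side kills $v$ by the choice of $N_0$. Hence $\langle W^0,\zeta_v\rangle=0$.

The $h_+$-eigenvalue of $\zeta_v$ is $\lambda(h_+)$, which is the lowest one both in $V$ and in $A\otimes V$. So $\langle W^{-1},\zeta_v\rangle=0$ and $W^{-1}\zeta_v=0$. Let $k\ge1$, and suppose that $\langle W^{k-1},\zeta_v\rangle=0$. For $y\in W^k$ and $x\in W^{-1}$ we get
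\[
L_x\langle y,\zeta_v\rangle=\langle[x,y],\zeta_v\rangle=0.
\]
Since $h_+$ acts on $\langle y,\zeta_v\rangle$ as $\lambda(h_+)+k$, this vector is zero by Lemma \ref{support}(2). The lemma follows by induction on $k$.
\end{proof}

The $AW$-module $A\otimes V$ is cyclic, so $Z$ lies in a maximal submodule. Let $T$ be the corresponding simple quotient. As $1\otimes V$ generates $A\otimes V$ and $V$ is simple, $V$ embeds in $T$, and $T=AV$.

\begin{lemma}\label{eigen}
Every $\theta_a$ has an eigenvector in $T$.
\end{lemma}

\begin{proof}
For $a>m$, the element $\theta_a$ is idempotent. For $i\in I^+$, the operator $\partial_i$ has a nonzero kernel, and so does $\theta_i$.

Let $i\in I^-$. The elements of $t_i^NW$ raise $h_-$-eigenvalues by at least $N-1$. By Lemma \ref{support}(3) they kill $V_\lambda$ for large $N$; that is, $t_i^N\otimes V_\lambda\subset Z$. So $t_i$ has a nonzero kernel in $T$, and $\theta_i=\partial_it_i-1$ acts on it as $-1$.

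Let $i\in I^0$ and $S=S_i(\lambda)$. Since $\partial_iS=S$, Lemma \ref{relation} shows that $t_i^NS\subset S':=\sum_{k<N}t_i^kS$ in $T$. Hence $S'$ is stable under $t_i$ and $\partial_i$, and $\theta_i$ preserves the nonzero finite-dimensional space $S'_\lambda$.
\end{proof}

\begin{theorem}\label{embed}
The simple $AW$-module $T\supset V$ is isomorphic to $F(P,M)$ for a simple weight $\K$-module $P$ and a simple weight $\gl$-module $M$.
\end{theorem}

\begin{proof}
Define $\rho_b:\C[t,s]\to\End(T)$ by $\rho_b(f(t)g(s))=fL_{g\partial_b}$. This map is left $\C[t]$-linear, and
\[
[\partial_a,\rho_b(F)]=\rho_b\big((\partial_{t_a}+\partial_{s_a})F\big),\qquad
[\rho_b(F),t_a]=\delta_{ab}F|_{s=t}.
\]
So the operators $\rho_b(u^\alpha)$, where $u^\alpha$ is a monomial in the $u_a=s_a-t_a$ of degree $|\alpha|\ge1$, commute with $\K$. We have $L_{g\partial_b}=\rho_b(g(t+u))$ and $\rho_b(1)=\partial_b$. Hence a graded subspace of $T$ that is stable under $\K$ and these operators is an $AW$-submodule.

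In particular, the sum of the eigenspaces of $\theta_a$ is a submodule. By Lemma \ref{eigen}, $\theta_a$ is diagonalizable on $T$. The $L_{d_a}$ have a joint eigenvector in $V_\lambda$, so they are diagonalizable on the simple module $V$, and hence on $T=AV$. Put
\[
E_{ab}=\rho_b(u_a)=L_{t_a\partial_b}-t_a\cdot\partial_b.
\]
Both the $L_{t_a\partial_b}$ and the $t_a\cdot\partial_b$ satisfy the relations of $\gl$. As the $E_{ab}$ commute with $\K$, they satisfy these relations too. Each $E_{aa}=L_{d_a}-\theta_a$ is a difference of commuting diagonalizable operators. So $T$ is a weight $\gl$-module.

Since $E=L_d-\sum_a\theta_a$, we have
\[
[E,\K]=0,\qquad[E,\rho_b(u^\alpha)]=[L_d,\rho_b(u^\alpha)]=(|\alpha|-1)\rho_b(u^\alpha)\quad(|\alpha|\ge1).
\]
If $\gamma$ is any eigenvalue of $E$, the eigenspaces with eigenvalues in $\gamma+\N$ therefore span a proper submodule, which must be zero. Hence $\rho_b(u^\alpha)=0$ for $|\alpha|\ge2$. Applying $\rho_b$ to \eqref{taylor} now gives \eqref{tensor}. So $T$ is a simple $\K\otimes U(\gl)$-module, and Lemma \ref{weyl}(2) completes the proof.
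\end{proof}

\section{Submodules of tensor modules}\label{sec-sub}

In this section $P$ and $M$ are simple weight modules such that $T=F(P,M)$ is a simple $AW$-module. Then $AV=T$ for every nonzero $W$-submodule $V$ of $T$. Define elements of $U(\gl)$ by
\[
C_{abce}=(-1)^{|b||c|}(E_{ab}E_{ce}-\delta_{bc}E_{ae}),\qquad
Q_{abce}=C_{abce}+(-1)^{|a||c|}C_{cbae}.
\]

\begin{lemma}\label{fund}
If all $Q_{abce}$ annihilate $M$, then $M$ is fundamental.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $U(\gl)$ by the ideal generated by the $Q_{abce}$, and let $\K'_0$ be the centralizer of $E$ in $\K'$. The image of $C_{abce}$ in $\K'$ is $-(-1)^{|b|+|c|}\eta_a\eta_c\iota_b\iota_e$, so that of $Q_{abce}$ is zero. This gives a homomorphism $B\to\K'_0$.

In the associated graded algebra of $B$, the $E_{ab}$ supercommute and $E_{ab}E_{ce}=\pm E_{cb}E_{ae}$. Moreover, this product vanishes if $a=c\le m$ or $b=e\le m$. So $B$ is spanned by the monomials $E_{a_1b_1}\cdots E_{a_kb_k}$ in which each of the two index sequences is weakly increasing and repeats no index $\le m$. Their images have leading terms $\pm\eta_{a_1}\cdots\eta_{a_k}\iota_{b_1}\cdots\iota_{b_k}$, and so form a basis of $\K'_0$. Hence $B\cong\K'_0$.

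Now $M$ is a $\K'_0$-module on which $E$ acts as a scalar $\gamma$. The cyclic weight module $\K'\otimes_{\K'_0}M$ is generated by its $\gamma$-eigenspace for $E$, which is $M$. Any simple quotient $P'$ of it therefore has $P'[\gamma]\cong M$.
\end{proof}

\begin{lemma}\label{simple}
If $M$ is not fundamental, then $T$ is a simple $W$-module.
\end{lemma}

\begin{proof}
Define a linear map $\omega_{be}:\C[t,s]\to\End(T)$ by
\[
\omega_{be}(f(t)g(s))=(-1)^{|b||g|}L_{f\partial_b}L_{g\partial_e}.
\]
Multiplying out by \eqref{tensor} gives
\[
\omega_{be}(F)=\sum_{a,c}(-1)^{|b||c|}F_{s_ct_a}E_{ab}E_{ce}+\sum_c(-1)^{|b|(|c|+1)}F_{s_cs_b}E_{ce}+\cdots.
\]
Here subscripts denote right derivatives, taken in the order written and evaluated at $s=t$. The coefficient of each omitted term is $F$ or a first derivative of $F$, evaluated at $s=t$. These coefficients vanish for $F=f(t)u_au_c$, and we get
\[
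\omega_{be}(f(t)u_au_c)=-fQ_{abce},\qquad f\in A.
\]

Suppose that $V$ is a nonzero proper $W$-submodule of $T$. By the last formula, $Q_{abce}V$ lies in $\{w\in T\mid Aw\subset V\}$. This is a proper $AW$-submodule, so it is zero. Thus $Q_{abce}$ kills $AV=T$, and $M$ is fundamental by Lemma \ref{fund}.
\end{proof}

\begin{lemma}\label{exact}
Let $M=P'[\gamma]$ and $D=\diff(F(P,P'[\gamma-1]))$.
\begin{enumerate}
\item Every nonzero $W$-submodule $V$ of $T$ contains $D$.
\item If $P'[\gamma-1]\ne0$, then $T=D+\sum_at_aD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiply the second formula of \eqref{cartan} on the left by $(-1)^{|a|}\partial_a$ and sum over $a$. On $T$ we have $\sum_a(-1)^{|a|}\partial_at_a=m-n+L_d-\gamma$, so
\[
\diff\circ\,\iota_x=\sum_a(-1)^{|a|}L_{\partial_a}L_{t_ax}-(m-n+L_d-\gamma)L_x.
\]
Hence $V$ contains $\diff(\iota_xV)$ for all $x\in W$. By \eqref{updown}, the spaces $\iota_xV$ span $\sum_b\iota_bAV=\sum_b\iota_bT=F(P,P'[\gamma-1])$.

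(2) By \eqref{updown}, $T=\sum_a\eta_aF(P,P'[\gamma-1])$. Now use $\eta_a=\pm[\diff,t_a]$.
\end{proof}

\section{Main result}\label{sec-main}

Let $\Delta''=\{\epsilon_i-\epsilon_j\mid1\le i\ne j\le m\}$. For a simple weight module $X$ over $\K$ or $\gl$, choose $\mu\in\Supp(X)$; the proof below works for every choice. As in \cite{CLX}, a root $\alpha\in\Delta''$ belongs to ${\Delta''}^I_X$, ${\Delta''}^F_X$ or ${\Delta''}^-_X$ if the set $\{k\in\Z\mid\mu+k\alpha\in\Supp(X)\}$ is, respectively, unbounded in both directions, bounded in both directions, or bounded only from below.

\begin{theorem}[{\cite[Theorem 5.3]{CLX}}]
Every simple module $V\in\Fh(W)$ is the unique simple submodule of a tensor module that lies in $\Fh(W)$ and is formed from a simple weight $\K$-module and a simple weight $\gl$-module. More precisely, one of the following holds.
\begin{itemize}
\item[(i)] $V\cong F(P,M)$, where $P$ is a simple weight $\K$-module, $M\in\Fh(\gl)$ is simple and not fundamental, and
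\[
{\Delta''}^I_P\sqcup{\Delta''}^-_P\subset{\Delta''}^F_M\sqcup{\Delta''}^-_M.
\]
\item[(ii)] $V\cong\diff(F(P,M))$, where $P$ is a simple weight $\K$-module and $M$ is a finite-dimensional fundamental module isomorphic to neither $\Str$ nor $\Pi(\Str)$.
\item[(iii)] $V$ is trivial, and is the unique simple submodule of $F(A,\C)$ or $F(A,\Pi(\C))$, where $\C$ is the trivial $\gl$-module.
\end{itemize}
\end{theorem}

\begin{proof}
Repeated differentiation shows that every nonzero $W$-submodule of $A=F(A,\C)$ contains $1$. So (iii) holds if $WV=0$. Otherwise, let $V\subset T=F(P,M)$ be as in Theorem \ref{embed}. The weight spaces of $T$ are
\begin{equation}\label{weights}
T_\nu=\bigoplus_\mu P_{\nu-\mu}\otimes M_\mu.
\end{equation}
In particular, $T\in\Fh(W)$ implies $M\in\Fh(\gl)$.

\emph{Case 1: $M$ is not fundamental.} Then $V=T$ by Lemma \ref{simple}. Let $\mu_P$ and $\mu_M$ be the chosen weights of $P$ and $M$, and let $\alpha\in{\Delta''}^I_P\sqcup{\Delta''}^-_P$. By Lemma \ref{weyl}(1), $\Supp(P)$ is a translate of a product of intervals in $\Z$. So it contains $\mu_P+k\alpha$ for all $k\in\Z_+$. As $T_{\mu_P+\mu_M}$ is finite-dimensional, \eqref{weights} shows that $\mu_M-k\alpha\in\Supp(M)$ for only finitely many $k\in\Z_+$. Thus $\alpha\in{\Delta''}^F_M\sqcup{\Delta''}^-_M$, and (i) holds.

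\emph{Case 2: $M=P'[\gamma]$ and $P'[\gamma-1]\ne0$.} By Lemma \ref{exact}, the submodule $D=\diff(F(P,P'[\gamma-1]))$ is nonzero and lies in every nonzero $W$-submodule of $T$. So $V=D$ is the unique simple submodule, and $T=V+\sum_at_aV$ lies in $\Fh(W)$. Since $M\in\Fh(\gl)$ has finite support, it is finite-dimensional. So is $P'[\gamma-1]$, by \eqref{updown}. In view of \eqref{str}, (ii) holds with the fundamental module $P'[\gamma-1]$.

\emph{Case 3: $M=P'[\gamma]$ and $P'[\gamma-1]=0$.} Then every $\iota_b$ kills $M$, so $M$ is trivial and $L_{g\partial_b}=g\cdot\partial_b$. Hence $V=WV$ is stable under $A$, and $V=T$. On $T$ we have $L_x=\pm\iota_x\circ\diff$ by \eqref{cartan}. So $\diff$ is nonzero on the simple module $T$, and hence injective. As $\diff$ is odd, we obtain $V\cong\diff(F(\Pi(P),M))$. In view of \eqref{str}, (ii) holds.
\end{proof}

\begin{remark}
The exclusion of fundamental modules in (i) concerns $M$; the arXiv version of \cite{CLX} prints $V$ at this place. The inclusion in (i) is also sufficient for $F(P,M)\in\Fh(W)$, by \cite[Theorem 3.5]{GS} and \cite[Lemma 5.1]{CLX}. That converse is not part of the theorem, and we neither use nor reprove it.
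\end{remark}

\end{document}
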